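\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\h}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\T}{\mathbf{T}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Entropy Functions on Two-Dimensional Faces of Polymatroidal Region of Arbitrary Degree: Access Structures Decide the Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropy functions have been characterized on the $2$-dimensional faces of the polymatroidal region $\Gamma_4$, and classified on those $2$-dimensional faces of $\Gamma_n$ that are spanned by matroids. We classify them on all $2$-dimensional faces of $\Gamma_n$, for every $n$. The span of such a face contains at most two indicator functions of access structures, and these decide which of six shapes the entropy region has. For five shapes we give a necessary and sufficient condition in terms of arrays. For the sixth, only finitely many distributions have entropy below any given bound. In degree four, we replace the design-existence condition for the face $(\hat U^1_{2,5},U_{2,4})$ by a numerical condition at all large levels. Finally, we show that entropy bounds the alphabet sizes on all faces of $\Gamma_n$ that have dimension at most $d$ and contain no rank-one matroid if and only if $d\le2$ or $n\le4$.

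Index terms---entropy function, polymatroid, access structure, orthogonal array, partial transversal
\end{abstract}

\section{Introduction}

Put $N_n=\{1,\dots,n\}$. A random vector $\X=(X_i,i\in N_n)$ with finitely many values has the \emph{entropy function} $\h(A)=H(X_A)$, $A\subseteq N_n$, and is said to \emph{characterize} $\h$. These functions form the \emph{entropy region} $\Gamma_n^*$. It lies in the \emph{polymatroidal region} $\Gamma_n$, the cone of nondecreasing submodular set functions that vanish on $\emptyset$ \cite{yeung}. A face $F$ of $\Gamma_n$ prescribes conditional independences and functional dependences, and we wish to determine $F^*=F\cap\Gamma_n^*$.

On an extreme ray containing a matroid, $F^*$ is governed by variable-strength orthogonal arrays \cite{CCB}. The two nontrivial types of $2$-dimensional faces of $\Gamma_3$ were settled by Mat\'u\v{s} \cite{matus06}, who found a sawtooth region, and by Chen and Yeung \cite{CY}, who found a family of half-lines. There are $59$ types in $\Gamma_4$. Liu and Chen characterized $49$ of them \cite{P1}. Liu, Chen and Cheng \cite{P2} characterized eight more and gave bounds for the last two, which Liu and Chen then completed \cite{P3}. Four of the characterizations in \cite{P2} are stated in terms of the existence of new designs.

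For general $n$, He and Chen \cite{HC1,HC2} classified the $2$-dimensional faces whose two extreme rays contain matroids. They determine some types exactly and give inner and outer bounds for the others. When both ranks exceed one, they show that each line $a+b=\log v$, in ray coordinates, meets $F^*$ in finitely many segments and points. They also show that a segment forces one matroid to be an elementary quotient of the other. Their arguments use circuits and bases, which general extreme rays lack. Already three of the ten faces in \cite{P2} have a ray that contains no matroid.

We remove both the restriction $n=4$ and the matroid hypothesis. The invariant we use is the set of nonzero monotone $\{0,1\}$-valued functions in the linear span of $F$. We call them \emph{access functions}. Examples are the rank function of a rank-one matroid and the difference between the rank functions of a matroid and an elementary quotient. Table~\ref{tab} states the classification. For faces spanned by matroids, the shapes in it are those of \cite{HC2}, and our conditions sharpen several of the bounds there to equivalences.

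We prove two further results. Theorem~\ref{partial} solves, for all large orders, the existence problem to which \cite{P2} reduces the face $(\hat U^1_{2,5},U_{2,4})$, and does the same for its analogue in every degree. Theorem~\ref{higher} finds the exact range of dimensions and degrees in which the absence of rank-one matroids forces bounded alphabets. It covers faces of $\Gamma_4$ of every dimension.

Section~\ref{pre} introduces access functions, information densities and the arrays we need. Section~\ref{main} contains the theorems and their proofs, and ends with the questions left open.

\section{Preliminaries}\label{pre}

Logarithms are to base $2$. The alphabet $\mathcal X_i$ consists of the values of $X_i$ that have positive probability. We write $Ki$ for $K\cup\{i\}$ and $\mathbb I_v$ for $\{0,\dots,v-1\}$. All set functions vanish on $\emptyset$.

\subsection{Faces and access functions}

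For $K\subseteq N_n$ and $i,j\notin K$, where $i=j$ is allowed, put
\[
\Delta_{ij|K}\,\mathbf g=\mathbf g(Ki)+\mathbf g(Kj)-\mathbf g(K)-\mathbf g(Kij).
\]
For an entropy function this is $I(X_i;X_j|X_K)$. The inequalities $\Delta_{ij|K}\ge0$ define $\Gamma_n$. We call $(i,j|K)$ a \emph{relation} of a face $F$ if $\Delta_{ij|K}$ vanishes on $F$. The linear span $L$ of $F$ is the space of set functions satisfying all relations of $F$, and $F=L\cap\Gamma_n$.

\begin{definition}
An \emph{access function} is a nondecreasing function $\bu:2^{N_n}\to\{0,1\}$ with $\bu(\emptyset)=0$ and $\bu(N_n)=1$. A set $A$ is \emph{qualified} if $\bu(A)=1$.
\end{definition}

For an access function,
\begin{equation}\label{delta}
\Delta_{ij|K}\,\bu=\begin{cases}
1,&\bu(K)=0\text{ and }\bu(Ki)=\bu(Kj)=1,\\
-1,&\bu(Ki)=\bu(Kj)=0\text{ and }\bu(Kij)=1,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
For nonempty $S\subseteq N_n$, let $\bu_S(A)$ be $1$ if $A$ meets $S$ and $0$ otherwise. These are the rank-one matroids. They are the only access functions in $\Gamma_n$, and each spans an extreme ray. From \eqref{delta} we obtain the following test.

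\begin{lemma}\label{test}
We have $\bu_S\notin F$ if and only if $F$ has a relation $(i,j|K)$ with $i,j\in S$ and $K\cap S=\emptyset$.
\end{lemma}

An element $i$ is a \emph{loop} of $F$ if $\h(i)=0$ on $F$. Distinct $i,j$ are \emph{parallel} if $\h(i)=\h(j)=\h(ij)$ on $F$. A face with no loops and no parallel elements is \emph{simple}. Deleting a loop, or one of two parallel elements, identifies $F$ with a face of $\Gamma_{n-1}$. This identification preserves entropy functions and access functions, so it suffices to study simple faces.

\subsection{Information densities}

The \emph{information density} of $\X$ is the random set function
\[
\xi(A)=-\log p(X_A),\qquad A\subseteq N_n .
\]
Its mean is $\h$, and $\xi(A)$ is a function of $X_A$. We say that $A$ \emph{determines} a random variable or an event if that variable or event is a function of $X_A$. Part 1 of the next lemma is the passage from entropies to probabilities used throughout \cite{matus06,CY,P1,P2}.

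\begin{lemma}\label{dens}
Let $\X$ have entropy function $\h$.
\begin{enumerate}
\item We have $\h\in F$ if and only if all values of $\xi$ lie in $L$.
\item Let $\h\in F$ and let $(i,j|K)$ be a relation of $F$. If $Ki$ and $Kj$ both determine $Z$, then so does $K$.
\item If $A$ determines an event $E$ on which $\xi(A)$ equals a constant $c$, then $X_A$ takes exactly $2^c\Pr(E)$ values on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality $I(X_i;X_j|X_K)=0$ is equivalent to $p(x_{Ki})p(x_{Kj})=p(x_K)p(x_{Kij})$ on the support, that is, to $\Delta_{ij|K}\,\xi=0$. This gives part 1. Part 2 follows from $H(Z|X_K)\le I(X_i;X_j|X_K)$. In part 3, the event $E$ is a union of values of $X_A$, each of probability $2^{-c}$.
\end{proof}

For a nonconstant function $Z$ of $\X$, let $\bu^Z$ be the access function whose qualified sets are those that determine $Z$. We also use the standard fact that
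\begin{equation}\label{add}
\h\in\Gamma_n^*\text{ and }b\ge0\quad\Longrightarrow\quad \h+b\,\bu_S\in\Gamma_n^* .
\end{equation}
To see this, append one independent variable of entropy $b$ to every $X_i$ with $i\in S$.

\subsection{Weighted block arrays}

An array $\T$ is a nonempty finite set of distinct rows of length $n$. Its columns in $A$ form the subarray $\T(A)$, whose rows are counted with multiplicity. Fix an integer polymatroid $\br$ and an access function $\bu$.

\begin{definition}
A \emph{block of level $v$} is an array $\T$ such that, for every qualified $A$, each row of $\T(A)$ occurs exactly $v^{\br(N_n)-\br(A)}$ times. Its \emph{index} is $\lambda=|\T|/v^{\br(N_n)}$.

A \emph{weighted block array of level $v$} consists of blocks $\T_1,\dots,\T_t$ of level $v$ and a probability vector $\mathbf q=(q_1,\dots,q_t)$ such that
\begin{itemize}
\item[(W1)] for qualified $A$ and $k\ne l$, the subarrays $\T_k(A)$ and $\T_l(A)$ have no common row;
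\item[(W2)] for unqualified $A$ and every row $y$ of any $\T_l(A)$,
\[
\sum_{k}q_k\,\frac{|\{x\in\T_k:x_A=y\}|}{|\T_k|}=v^{-\br(A)} .
\]
\end{itemize}
Its \emph{value} is $H(\mathbf q)+\sum_kq_k\log\lambda_k$, where $\lambda_k$ is the index of $\T_k$.
\end{definition}

For $\bu=\bu_{N_n}$, the blocks of index one are the mixed-level variable-strength orthogonal arrays of \cite{CCB}. The use of weights follows the treatment of $(\hat U^4_{3,5},U_{2,4})$ in \cite{P3}.

Choose $\T_k$ with probability $q_k$, and let $\X$ be a uniform row of it. On the event that $\T_k$ is chosen,
\begin{equation}\label{sample}
\xi=(\log v)\,\br+\log(\lambda_k/q_k)\,\bu .
\end{equation}
Indeed, (W1) gives $p(x_A)=v^{-\br(A)}q_k/\lambda_k$ for qualified $A$, and (W2) covers the other sets. So $\X$ characterizes $(\log v)\br+\beta\bu$, where $\beta$ is the value. If $\bu=\bu_{N_n}$, then (W2) is vacuous, and \eqref{sample} also holds for blocks of different levels $v_k$, with $v_k$ in place of $v$.

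\section{Characterization of entropy functions on two-dimensional faces of $\Gamma_n$}\label{main}

In Subsections \ref{sec2}--\ref{sec0}, $F$ is a simple $2$-dimensional face. Let $\br_1,\br_2$ be the minimal integer polymatroids on its extreme rays, and write $(a,b)$ for $a\br_1+b\br_2$. The access functions in $L$ lie on the affine line $\{\mathbf g\in L:\mathbf g(N_n)=1\}$. A line contains at most two $\{0,1\}$-vectors, so $L$ contains at most two access functions.

\begin{table}[h]
\centering
\caption{Entropy functions on a simple two-dimensional face of $\Gamma_n$}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
\hline
Access functions in $L$&Entropy region $F^*$&Theorem\\\hline\hline
two, both in $F$&all of $F$&\ref{two}\\
two, one in $F$&$a+b\ge\log\omega_m(\lceil2^a\rceil)$&\ref{two}\\
only $\bu_{N_n}$&the $b$-axis, a cone $b>\kappa a$, and a discrete subset of the ray $b=\kappa a$&\ref{cone}\\
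only $\bu_S$, $S\ne N_n$&a closed half-line or nothing on each line $a=\log v$&\ref{half}\\
only one, not in $F$&finitely many closed segments and points on each line $a+b=\log v$&\ref{seg}\\
none&finitely many points in each bounded set&\ref{none}\\\hline
\end{tabular}
\end{table}

\subsection{Entropy functions on faces with two access functions}\label{sec2}

For $m\ge3$, let $\omega_m(v)$ be the least $w$ for which there is a $vw\times m$ array with the following properties:
\begin{itemize}
\item one column, denoted $e$, has $v$ symbols, and each other column has $w$ symbols;
\item no two rows agree in two columns.
\end{itemize}
Column $e$ and any other column then contain every pair of symbols exactly once. Such an array is a set of $m-2$ mutually orthogonal $v\times w$ Latin rectangles. It exists for every prime $w\ge\max\{v,m\}$: take the rows $(x,y,y+x,\dots,y+(m-2)x)$ with $x\in\mathbb I_v$ and $y\in\mathbb Z_w$. Deleting the rows with a given symbol in column $e$ shows that $\omega_m$ is nondecreasing.

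\begin{theorem}\label{two}
Suppose that $L$ contains two access functions. Then one of the following holds.
\begin{enumerate}
\item Both extreme rays contain rank-one matroids, and $F^*=F$.
\item After deleting at most one element, which represents the whole random vector, $\br_1$ is the uniform matroid $U_{2,m}$ with $m\ge3$, and $\br_2=\bu_{N_m\setminus\{e\}}$ for some $e$. In this case $(a,b)\in F$ is entropic if and only if
\[
a+b\ge\log\omega_m(\lceil2^a\rceil).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bu,\bw$ be the two functions, and write $\h=s\bu+t\bw$. If $\bu(A)\ne\bw(A)$, then $\h(A)$ and $\h(N_n)-\h(A)$ equal $s$ and $t$ in some order. Hence $s,t\ge0$ on $F$. By \eqref{delta}, $F$ is defined by inequalities in $s,t$ with coefficients $0,\pm1$. So $F$ is the whole quadrant or, after interchanging $\bu$ and $\bw$, the cone $t\ge s\ge0$. For the quadrant, statement 1 follows from \eqref{add}.

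Otherwise $\br_1=\bu+\bw$ and $\br_2=\bw$, and $\bu$ is not a polymatroid. Give $i$ the type $(\bu(i),\bw(i))$. Since $F$ is simple, type $(0,0)$ does not occur, and each of the types $(1,0)$ and $(1,1)$ occurs at most once. For the same reason, $\bu(ij)=1$ for any two elements of type $(0,1)$. Hence $\bu(A)=\bw(A)=1$ whenever $|A|\ge2$. As $\bu$ is not a polymatroid, at least two elements have type $(0,1)$.

Suppose that no element has type $(1,0)$, and let $k$ have type $(0,1)$. For all $i,j\ne k$ we have $\Delta_{ij|\emptyset}\bw=1$ and $\Delta_{ij|k}\bu=1$. By Lemma~\ref{test}, $\bu_{N_n\setminus\{k\}}$ is then a third access function in $L$, which is impossible. So exactly one element $e$ has type $(1,0)$. An element of type $(1,1)$ is equivalent to any pair of other elements and may be deleted. This gives the stated form of $F$, with
\[
\h(e)=a,\qquad \h(i)=a+b\quad(i\ne e),\qquad \h(A)=2a+b\quad(|A|\ge2).
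\]

Let $\X$ characterize $(a,b)$. By Lemma~\ref{dens}, the variables $\xi(i)$, $i\ne e$, coincide. Let $E$ be the event that they take their least value $c$, so that $c\le a+b$. On $E$, each $X_i$ with $i\neq e$ takes $w=2^c\Pr(E)\le2^{a+b}$ values. The variable $X_e$ is independent of each such $X_i$ and takes $v\ge2^a$ values. Any two variables determine $\X$. Hence the values of $\X$ on $E$ form an array as above, and $\omega_m(\lceil2^a\rceil)\le\omega_m(v)\le2^{a+b}$.

Conversely, take such an array with $v=\lceil2^a\rceil$ and $w=\omega_m(v)$. Choose the symbol in column $e$ from a distribution of entropy $a$, and then choose uniformly one of its $w$ rows. This characterizes $(a,\log w-a)$. Larger values of $b$ follow from \eqref{add}.
\end{proof}

\noindent\textbf{Remark} We have $\omega_3(v)=v$, which gives the region of \cite{matus06}. Also $\omega_4(v)=v$, except that $\omega_4(2)=3$ and $\omega_4(6)=7$. This gives \cite[Theorem III-A.1]{P2}.

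\subsection{Entropy functions on faces with one access function}\label{sec1}

In this subsection $\bu$ is the only access function in $L$. We number the rays so that $\br_1\ne\bu$. Blocks are taken with respect to $\br=\br_1$ and $\bu$.

\begin{lemma}\label{basis}
The functions $\br,\bu$ form a basis of the lattice of integer vectors in $L$. If $\bu\in F$, then $\br_2=\bu$. Otherwise $\br_2=\br_1+\mu\bu$ for a nonzero integer $\mu$.
\end{lemma}
\begin{proof}
Choose $\Delta=\Delta_{ij|K}$ that vanishes on $\br$ but not on $F$. Its kernel in $L$ is $\mathbb R\br$, so $\Delta\bu=\pm1$ by \eqref{delta}. For an integer vector $\mathbf g\in L$, the vector $\mathbf g-(\Delta\mathbf g/\Delta\bu)\bu$ is integral and lies in $\mathbb R\br$. By minimality of $\br$, it lies in $\mathbb Z\br$. This proves the first claim.

If $\bu\in F$, it spans an extreme ray, so $\br_2=\bu$. If not, then $\br_2,\bu$ is also a basis, and $\br_2=\pm\br_1+\mu\bu$. The minus sign would put $\bu$ in $F$.
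\end{proof}

\begin{lemma}\label{blocks}
Let $\X$ have its entropy function in $F$. If $\bu\ne\bu_{N_n}$, then $\X$ is sampled from a weighted block array of a positive integer level. If $\bu=\bu_{N_n}$, the same holds except that the blocks may have different levels.
\end{lemma}
\begin{proof}
Write $\xi=\sigma\br+\theta\bu$ with real random variables $\sigma,\theta$. An unqualified singleton $\{i\}$ determines $\sigma$, because $\xi(i)=\sigma\br(i)$ and $i$ is not a loop. If $i\ne j$ are both qualified, then $\br(i),\br(j),\br(ij)$ are not all equal, because $i,j$ are not parallel. So $\xi(ij)-\xi(i)$ or $\xi(ij)-\xi(j)$ is a nonzero multiple of $\sigma$. Thus every nonempty set, except possibly a qualified singleton, determines $\sigma$.

Suppose that $\sigma$ is not constant, and let $(i,j|K)$ be a relation. By Lemma~\ref{dens}, $\Delta_{ij|K}\bu^\sigma\ne1$. If $\Delta_{ij|K}\bu^\sigma=-1$, then $K=\emptyset$ and $i,j$ are qualified. This gives $\Delta_{ij|K}\bu=1$, contrary to $\bu\in L$. Hence $\bu^\sigma\in L$, and so $\bu^\sigma=\bu$. An unqualified singleton would contradict this equality. Therefore $\bu=\bu_{N_n}$, and every singleton determines $\sigma$.

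Whether or not $\sigma$ is constant, every qualified set $A$ therefore determines $\sigma$. It also determines $\theta=\xi(A)-\sigma\br(A)$. Partition the support of $\X$ into the level sets $\T_k$ of $\xi$, and let $q_k$ be their probabilities. The distribution is uniform on each $\T_k$, and (W1) holds. For qualified $A$, each row of $\T_k(A)$ occurs
\[
2^{\xi(N_n)-\xi(A)}=2^{\sigma(\br(N_n)-\br(A))}
\]
times. If $A$ is nonempty and unqualified, then $\sigma$ is constant and $X_A$ is uniform on $2^{\sigma\br(A)}$ values. This gives (W2) with $v=2^\sigma$.

It remains to show that $2^\sigma$ is an integer. We have found that $(2^\sigma)^{|\mathbf g(A)|}$ is an integer for every $A$, where $\mathbf g=\br-\br(N_n)\bu$. The entries of $\mathbf g$ have greatest common divisor one by Lemma~\ref{basis}. So $2^\sigma$ is rational. A positive power of it is an integer, so it is an integer.
\end{proof}

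\begin{theorem}\label{cone}
Let $\bu=\bu_{N_n}$. Let $\kappa\in[0,\infty]$ be the infimum of $\log\lambda/\log v$ over all blocks of level $v\ge2$ and index $\lambda$. Then $(a,b)\in F$ is entropic if and only if
\begin{itemize}
\item $a=0$; or
\item $a>0$ and $b>\kappa a$; or
\item $(a,b)=(\log v,\log\lambda)$ for some block of level $v$ and index $\lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
A single block characterizes $(\log v,\log\lambda)$. In particular, $\lambda\ge1$. By Lemma~\ref{blocks} and \eqref{sample}, an entropic point has
\[
a=\sum_kq_k\log v_k,\qquad b=H(\mathbf q)+\sum_kq_k\log\lambda_k .
\]
If $a>0$, then $\kappa<\infty$ and $b\ge\kappa a+H(\mathbf q)$. So $b>\kappa a$ unless there is only one block.

Conversely, the $b$-axis is entropic by \eqref{add}. Let $a>0$ and $b>\kappa a$, and choose a block with $\log\lambda/\log v<b/a$. We use the dilution argument of \cite{matus07}. The $k$-fold product of the block with itself has level $v^k$ and index $\lambda^k$. Give it weight $\varepsilon=a/(k\log v)$, and give weight $1-\varepsilon$ to a single row of new symbols. The result characterizes
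\[
\Bigl(a,\ a\frac{\log\lambda}{\log v}+H(\varepsilon,1-\varepsilon)\Bigr).
\]
For large $k$ the second coordinate is below $b$, and \eqref{add} applies.
\end{proof}

\begin{theorem}\label{half}
Let $\bu=\bu_S$, where $B=N_n\setminus S$ is nonempty. Then $(a,b)\in F$ is entropic if and only if $a=\log v$ for a positive integer $v$ and $b\ge\beta_v$. Here $\beta_v$ is the infimum of the values of the weighted block arrays of level $v$, and is $\infty$ if there are none. When it is finite, it is attained with at most $v^{\br(B)}$ blocks and rational weights.
\end{theorem}
\begin{proof}
By Lemma~\ref{blocks}, \eqref{add} and \eqref{sample}, only the last sentence needs proof.

The unqualified sets are the subsets of $B$. By (W2), $X_B$ is uniform on an array $\mathbf Y$ with $D=v^{\br(B)}$ rows. Up to relabeling there are finitely many such arrays, so we may fix $\mathbf Y$ along a minimizing sequence. For fixed blocks, (W2) then amounts to $D$ rational linear equations in $\mathbf q$, which imply $\sum_kq_k=1$. The value is concave in $\mathbf q$, so it is minimized at a vertex of the polytope of solutions. A vertex is rational and has at most $D$ nonzero entries.

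We may therefore assume that the number of blocks is constant along the sequence and at most $D$. Pass to a subsequence in which the weights converge, and each block either has size tending to infinity or is constant up to relabeling the columns in $S$. The values are bounded above, and $\log\lambda_k\ge-\br(N_n)\log v$ for every block. So the weights of the growing blocks tend to zero. Their contributions $q_k\log(\lambda_k/q_k)$ to the value are eventually nonnegative.

The constant blocks, with their limiting weights, satisfy (W2). They satisfy (W1) once they are given disjoint symbols in the columns of $S$. Their value is at most $\beta_v$. Passing to a vertex once more makes the weights rational.
\end{proof}

\begin{theorem}\label{seg}
Let $\bu\notin F$, so that $\br_2=\br_1+\mu\bu$. Then $(a,b)\in F$ is entropic if and only if $a+b=\log v$ for a positive integer $v$ and $\mu b$ is the value of a weighted block array of level $v$. With $B=\{i:\bu(i)=0\}$, every such array has at most
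\[
v^{\,\br(N_n)-\br(B)+\sum_{i\in B}\br(i)}
\]
rows. Consequently, the entropic points on each line $a+b=\log v$ form a finite union of closed segments and points.
\end{theorem}
\begin{proof}
Since $(a,b)=(a+b)\br+\mu b\,\bu$, the equivalence follows from Lemma~\ref{blocks} and \eqref{sample}.

We claim that $B$ is qualified. This is clear if $B=N_n$. Otherwise, since $F$ contains no rank-one matroid, Lemma~\ref{test} gives a relation $(i,j|K)$ with $i,j\notin B$ and $K\subseteq B$. Here $\bu(Ki)=\bu(Kj)=1$ and $\Delta_{ij|K}\bu=0$, so $\bu(K)=1$. This proves the claim.

A column $i\in B$ has $v^{\br(i)}$ symbols, and each value of $X_B$ lies in $v^{\br(N_n)-\br(B)}$ rows. This gives the bound. Up to relabeling there are thus finitely many systems of blocks at level $v$. For each system, the admissible weights form a compact polytope on which the value is continuous. Its image is a closed interval or is empty.
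\end{proof}

\subsection{Entropy functions on faces with no access function}\label{sec0}

\begin{theorem}\label{none}
Suppose that $L$ contains no access function. For every $c$, up to relabeling of symbols, only finitely many distributions have an entropy function $\h\in F$ with $\h(N_n)\le c$. In particular, every bounded subset of $F^*$ is finite.
\end{theorem}

\begin{proof}
Let $\pi_A$ be the linear form $z\mapsto z(A)$ on $L$. The forms $\pi_i$ are nonzero, and they are nonnegative on $F$. Let $C_i$ be the set of $j$ for which $\pi_j$ is a multiple of $\pi_i$. Such a multiple is positive. The face contains no $\bu_S$, so Lemma~\ref{test} supplies a relation for every nonempty $S$. Taking $S=N_n$, we may assume that $(1,2|\emptyset)$ is a relation.

Let $z\in L$ satisfy $0\le z(A)\le z(N_n)$ for all $A$. Call the form $\pi_A-\pi_B$ \emph{arithmetic at $z$} if $2^{z(A)-z(B)}$ is a quotient of two positive integers not exceeding $2^{z(N_n)}$. Let $\Lambda$ be the set of such $z$ at which two linearly independent forms are arithmetic. Every bounded subset of $\Lambda$ is finite. Part 3 of Lemma~\ref{dens} gives the following criterion.
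\begin{itemize}
\item[($*$)] If $A$ and $B$ both determine an event on which $\xi(A)$ and $\xi(B)$ are constant, then $\pi_A-\pi_B$ is arithmetic at every value taken by $\xi$ on that event.
\end{itemize}
Let $\X$ have its entropy function in $F$. We first show that all values of $\xi$ lie in $\Lambda$, and that suitable sets $C_e$ determine $\xi$.

\emph{Case 1: some $X_e$ is uniform.} By ($*$) with $B=\emptyset$, the form $\pi_e$ is arithmetic. If $\xi$ is constant, then so is every $\xi(A)$, and all the forms $\pi_A$ are arithmetic. Otherwise write $\xi=\h+\theta\mathbf d$, where $\mathbf d\in L$ is nonzero and $\mathbf d(e)=0$. Every $A$ with $\mathbf d(A)\ne0$ determines $\xi$. If $\mathbf d$ took the same value on all sets that determine $\xi$, it would be a multiple of the access function $\bu^\xi$, which is excluded. So two such sets $A,B$ have $\mathbf d(A)\ne\mathbf d(B)$. The form $\pi_A-\pi_B$ is linearly independent of $\pi_e$, and it is arithmetic by ($*$) applied to the level sets of $\xi$. Thus $\xi\in\Lambda$.

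Moreover, $C_e$ determines $\xi$. This is clear if $C_e=N_n$. Otherwise take a relation $(i,j|K)$ with $i,j\notin C_e$ and $K\subseteq C_e$. Each of $i,j$ determines $\xi$, and hence so does $K$.

\emph{Case 2: no $X_i$ is uniform.} For any relation $(i,j|\emptyset)$, the variables $\xi(i),\xi(j)$ are independent and nonconstant. So $\pi_i,\pi_j$ are coordinates on $L$. The convex hull of the values of $\xi$ is a nondegenerate parallelogram with sides parallel to $\ker\pi_i$ and $\ker\pi_j$. Comparing with the relation $(1,2|\emptyset)$, we find that
\begin{equation}\label{cross}
\text{every relation $(i,j|\emptyset)$ has one element in $C_1$ and the other in $C_2$.}
\end{equation}
Take a relation $(i,j|K)$ with $i,j\notin C_1$ and $K\subseteq C_1$. By \eqref{cross}, $K$ is nonempty. Each of $Ki$ and $Kj$ then contains two elements whose forms are not proportional, and so determines $\xi$. Hence $C_1$ determines $\xi$. The same holds for $C_2$.

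We claim that $\pi_A=\rho\pi_1$ for some nonempty $A\subseteq C_1$ and some $\rho\ne1$. Suppose not. Then $\pi_k=\pi_1$ for all $k\in C_1$. Also, every pair $\{k,i\}$ with $k\in C_1$ and $i\neq k$ determines $\xi$. This is clear if $i\notin C_1$. If $i\in C_1$, simplicity gives $\pi_{ki}\ne\pi_1$, so $\pi_{ki}$ is not a multiple of $\pi_1$.

Let $R$ be the set of $k\in C_1$ that do not determine $\xi$. Let $\bu$ be the access function whose unqualified sets are $\emptyset$ and the singletons in $R$. We check that $\bu$ satisfies every relation $(i,j|K)$.
\begin{itemize}
\item If $\bu(K)=1$, this is trivial.
\item The case $K=\{k\}$ with $k\in R$ cannot occur. Both $Ki$ and $Kj$ would determine $\xi$, and then so would $k$.
\item If $K=\emptyset$, we may assume $i\in C_1$ and $j\in C_2$ by \eqref{cross}. Since $X_i$ is independent of the nonconstant $\xi(j)$, we have $i\in R$. Thus $\bu(i)=0$ and $\bu(j)=\bu(ij)=1$.
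\end{itemize}
So $\bu\in L$, a contradiction, and the claim follows.

Apply ($*$) to $A$, $\{1\}$ and the level sets of $\xi(1)$. It shows that $(\rho-1)\pi_1$ is arithmetic at every value of $\xi$. By symmetry, so is a nonzero multiple of $\pi_2$. Hence $\xi\in\Lambda$.

\emph{Bounding the density.} Now let $\h(N_n)\le c$. Take $e$ as in Case 1, or $e\in\{1,2\}$ in Case 2, and put $C=C_e$. Let $E$ be the event that $\xi(e)$ takes its least value $s_0$. On $E$, each $\xi(i)$ with $i\in C$ is also minimal, and so is at most $c$. Hence $X_C$ takes $m\le2^{nc}$ values on $E$. Each of them determines a value of $\xi$. Call these $z_1,\dots,z_m$, so that
\begin{equation}\label{egypt}
\sum_{k=1}^m2^{-z_k(C)}=\Pr(E),\qquad z_k\in\Lambda,\quad z_k(e)=s_0 .
\end{equation}

There are only finitely many possibilities for $s_0$. In Case 1, $s_0=\log|\mathcal X_e|\le c$. In Case 2, independence shows that the minima of $\xi(1)$ and $\xi(2)$ occur together, at a point of $\Lambda$ with both coordinates in $[0,c]$. Since $2^{s_0}\Pr(E)$ is an integer, there are also finitely many possibilities for $\Pr(E)$.

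Suppose that the $z_k$ are unbounded along a sequence of such distributions. Pass to a subsequence in which $e$, $s_0$, $\Pr(E)$ and $m$ are constant, each $z_k$ is constant or tends to infinity, and at least one tends to infinity.
\begin{itemize}
\item If $\pi_C$ is a multiple of $\pi_e$, every term of \eqref{egypt} equals $\Pr(E)/m$. As $\h(N_n)$ is the mean of $\xi(N_n)\geq0$, we get $z_k(N_n)\le cm/\Pr(E)$, a contradiction.
\item Otherwise $z_k(C)\to\infty$ whenever $z_k$ tends to infinity. The corresponding terms of \eqref{egypt} then have a sum that is positive, constant and tends to zero. This is again a contradiction.
\end{itemize}

So the values of $\xi$ on $E$ are bounded in terms of $F$ and $c$. In Case 1, $E$ is the sure event. In Case 2, $\xi(2)$ takes all its values on $E$ when $e=1$, and $\xi(1)$ does so when $e=2$. In both cases, the values of $\xi$ lie in a finite subset of $\Lambda$ that depends only on $F$ and $c$. The probabilities $2^{-\xi(N_n)}$ therefore come from a fixed finite set of positive numbers, and the theorem follows.
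\end{proof}

\subsection{Entropy functions on the face $(\hat U^1_{2,n+1},U_{2,n})$}

For $n\ge4$, let $\hat U^1_{2,n+1}$ be the polymatroid obtained from $U_{2,n}$ by raising the rank of $\{1\}$ to two. These two polymatroids span the face on which every pair has full rank and $2,\dots,n$ are pairwise independent. For $n=4$, it is shown in \cite{P2} that the entropic points come from $\{1\}$-partial variable-strength orthogonal arrays. These are Latin squares partitioned into partial transversals. We determine which sizes the parts can have.

We use Keevash's partite decomposition theorem \cite[Theorem 7.8]{keevash} for the complete graph $K_n$, in the following form. Conditions (K1) and (K3) are its divisibility and regularity hypotheses. Condition (K2) gives its extendability hypothesis, by embedding vertices one at a time.

\begin{lemma}[Keevash]\label{kee}
For every $n\ge3$ there is an integer $s$ such that, for every $\gamma>0$, there is $\varepsilon>0$ for which the following holds when $v$ is sufficiently large. Let $G$ be an $n$-partite graph with parts of size between $v/2$ and $2v$. Suppose that
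\begin{itemize}
\item[(K1)] each vertex has equally many neighbors in each of the other parts;
\item[(K2)] any at most $s$ vertices outside a part have at least $\gamma v$ common neighbors in that part;
\item[(K3)] the copies of $K_n$ in $G$ have weights in $[\gamma v^{2-n},\gamma^{-1}v^{2-n}]$ such that the total weight on each edge is within $\varepsilon$ of $1$.
\end{itemize}
Then the edges of $G$ can be partitioned into copies of $K_n$.
\end{lemma}

\begin{theorem}\label{partial}
Let $n\ge4$ and $F=(\hat U^1_{2,n+1},U_{2,n})$. If $(a,b)\in F$ is entropic, then
\begin{equation}\label{num}
a+b=\log v,\qquad b=\frac1{v^2}\sum_{i=1}^t\alpha_i\log\alpha_i
\end{equation}
for a positive integer $v$ and a partition $(\alpha_1,\dots,\alpha_t)$ of $v^2$ into parts of size at most $v$. Conversely, there is $v_0=v_0(n)$ such that every point \eqref{num} with $v\ge v_0$ is entropic.
\end{theorem}

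\begin{proof}
For a characterizing vector, $\xi(2)=\dots=\xi(n)=\xi(N_n)/2$. Since $X_2$ and $X_3$ are independent, this common value is constant. So $\X$ is uniform on an array with $v^2$ rows, where columns $2,\dots,n$ have $v$ symbols and no two rows agree in two columns. The frequencies $\alpha_i$ of the symbols in column $1$ are at most $v$. Now $a+b=H(X_2)$ and $b=H(\X|X_1)$ give \eqref{num}. Conversely, any such array characterizes the point \eqref{num}.

It remains to construct an array with prescribed frequencies. Splitting a symbol of column $1$ preserves the required properties. After merging parts, we may thus assume that at most one $\alpha_i$ is at most $v/2$. Then $v\le t\le2v$. Call $i$ \emph{large} if $\alpha_i>v/2$. All estimates below are uniform in the partition.

Let $V_1=\{1,\dots,t\}$, and let $V_2,\dots,V_n$ be disjoint sets of size $v$, joined completely to one another. Join each $i\in V_1$ to a uniformly random $\alpha_i$-subset of each $V_k$, $k\ge2$, with all choices independent. Let $s$ be as in Lemma~\ref{kee}. By Hoeffding's inequality, with and without replacement, and a union bound, there is an outcome with the following properties.
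\begin{itemize}
\item[(a)] Each vertex outside $V_1$ has between $v-v^{2/3}$ and $v+v^{2/3}$ neighbors in $V_1$.
\item[(b)] Any at most $s$ large vertices have at least $2^{-s-1}v$ common neighbors in each $V_k$, $k\ge2$. Any at most $s$ vertices outside $V_1$ have at least $2^{-s-1}v$ common neighbors in $V_1$.
\item[(c)] For $x\in V_k$ and $y\in V_l$ with $2\le k<l$, the sum of $1/\alpha_i$ over their large common neighbors $i$ is $1+o(1)$.
\end{itemize}
For (c), the summands are independent and at most $2/v$, and the expectation is $\sum_{i\text{ large}}\alpha_i/v^2=1-O(1/v)$.

Next we correct the degrees. The vertices of $V_k$ have on average $v$ neighbors in $V_1$. While some $x\in V_k$ has more than $v$ and some $y\in V_k$ has fewer, choose $i\in V_1$ adjacent to $x$ but not to $y$, and replace the edge $ix$ by $iy$. When this stops, (K1) holds. By (a), each vertex outside $V_1$ takes part in at most $v^{2/3}$ moves. So at most $nv^{5/6}$ vertices of $V_1$ take part in more than $v^{5/6}$ moves. Call these vertices \emph{exceptional}, together with the vertex that is not large, if there is one.

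Treat the exceptional vertices one at a time, beginning with the one that is not large. For each such $i$, partition its neighborhood into $\alpha_i$ copies of $K_{n-1}$. Then delete $i$ and the edges of the resulting copies of $K_n$. This is possible at the first step, because the neighborhood is complete multipartite. At later steps $\alpha_i>v/2$, and every vertex has lost only $o(v)$ neighbors. We can therefore build the cliques one part at a time, each time using a perfect matching in a balanced bipartite graph of minimum degree at least $\alpha_i/2$.

The remaining graph $G$ still satisfies (K1). Each of its vertices has had its neighborhood changed in only $o(v)$ places. So (b) gives (K2) with $\gamma=2^{-s-n}$. Give each copy of $K_n$ through $i\in V_1$ the weight $\alpha_i^{2-n}$. An edge at $i$ lies in $(1-o(1))\alpha_i^{n-2}$ copies. An edge $xy$ outside $V_1$ lies in $(1-o(1))\alpha_i^{n-3}$ copies through each common neighbor $i\in V_1$. Together with (c), this gives (K3).

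By Lemma~\ref{kee}, $G$ decomposes into copies of $K_n$. These and the deleted copies are the rows of the required array.
\end{proof}

\noindent\textbf{Remark} For $n=4$, the proof shows that for large $v$, every partition of $v^2$ into parts of size at most $v$ arises from a decomposition of some Latin square of order $v$ into partial transversals. Some lower bound on $v$ is needed, since $(0,\log6)$ is not entropic.

\subsection{Entropy functions on faces of higher dimension}

Say that a face $F$ has \emph{bounded alphabets} if the sizes $|\mathcal X_i|$ are bounded in terms of $F$ and $c$ for all $\X$ with $\h\in F$ and $\h(N_n)\le c$. By compactness, $F^*$ is then closed. A face that contains a rank-one matroid does not have bounded alphabets. We determine when this is the only obstruction.

\begin{theorem}\label{higher}
Let $F$ be a face of $\Gamma_n$ that contains no rank-one matroid.
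\begin{enumerate}
\item If $\dim F\le2$, then $F$ has bounded alphabets.
\item If $n\le4$, then $F$ has bounded alphabets, whatever its dimension. In fact, $|\mathcal X_i|\le2^{6\h(N_n)}$ for all $i$.
\item There is such a face with $n=5$ and $\dim F=3$ for which $F^*$ is not closed. In particular, its alphabets are not bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
1) We may assume that $F$ is simple. In dimension two, Theorem~\ref{two} shows that $L$ has at most one access function, so Theorem~\ref{seg} or Theorem~\ref{none} applies. On an extreme ray, $\xi=\sigma\br$. Lemma~\ref{test} gives an independent pair of variables, so $\sigma$ is constant and every $X_i$ is uniform.

2) By adding loops we may take $n=4$. Put $c=\h(N_4)$. Write $i\perp j\,|\,K$ for $I(X_i;X_j|X_K)=0$, and say that $A$ \emph{spans} if it determines $\X$. Let $G$ be the graph of independent pairs. When $|S|\ge2$, the two elements in Lemma~\ref{test} may be taken distinct, because a function of $X_K$ is independent of everything given $X_K$. We obtain:
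\begin{itemize}
\item[(P1)] Every triple spans.
\item[(P2)] If $\{i,j,k,l\}=N_4$, then $i\perp j\,|\,K$ for some $K\subseteq\{k,l\}$. If $K=\{k,l\}$, then $K$ spans, by (P1).
\item[(P3)] Every triple contains a pair that is independent, or independent given the fourth element.
\item[(P4)] $G$ has an edge.
\end{itemize}
We will use the rule
\begin{equation}\label{rule}
i\perp k\ \text{ and }\ i\perp j\,|\,k\quad\Longrightarrow\quad i\perp j .
\end{equation}

First we show that $G$ has a vertex of degree at least two. Suppose instead that $G$ is a matching containing the edge $12$. If $34$ is an edge, then (P2) and \eqref{rule} show that $13$ and $24$ span. This gives the contradiction
\[
2c=\h(13)+\h(24)<\sum_i\h(i)=\h(12)+\h(34)\le2c .
\]
So $12$ is the only edge. Then (P3) and \eqref{rule} give $3\perp4\,|\,1$ and $3\perp4\,|\,2$.

We exclude $1\perp3\,|\,4$ by the usual double Markov argument. If it held, the conditional distribution $Z$ of $X_3$ given $(X_1,X_4)$ would be a function of $X_1$ and also a function of $X_4$. So $Z$ would be independent of $X_2$, and independent of $X_3$ given $X_2$. It would then be independent of $X_3$. Since the conditional distribution of $X_3$ given $Z$ is $Z$ itself, $Z$ would be constant, and $13$ would be an edge.

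By (P2) and \eqref{rule}, the pair $24$ therefore spans. By symmetry, so do $13$ and $14$. Now $3\perp4\,|\,1$ gives $\h(1)=c$. Hence $\h(2)=0$, and vertex $2$ has degree three, a contradiction.

We may thus assume that $12$ and $13$ are edges. By (P3) for $\{2,3,4\}$ and \eqref{rule}, one of $2,3$ also has degree at least two.

Next, every vertex $e$ of degree at least two is determined by its set $A$ of neighbors. For degree three this is (P1). For degree two, apply (P2) and \eqref{rule} to $e$ and its non-neighbor. For each $x_e$, independence gives
\[
\mathbb E\Bigl[\sum_{j\in A}\xi(j)\Bigm|X_e=x_e\Bigr]=\sum_{j\in A}\h(j)\le3c .
\]
So $x_e$ occurs together with some $x_A$ for which $\prod_{j\in A}p(x_j)\ge2^{-3c}$. There are at most $2^{3c}$ such tuples, and each determines $x_e$. Hence $|\mathcal X_e|\le2^{3c}$.

We now have two elements $k,l$ with alphabets of size at most $2^{3c}$. Let $i,j$ be the other two, and take $K$ from (P2). For each $x_K$, fix a value $\phi(x_K)$ of $X_j$ that occurs with it. By conditional independence, every value of $X_i$ occurs in a tuple with $x_j=\phi(x_K)$. By (P1), such a tuple is determined by $(x_k,x_l)$. So $|\mathcal X_i|\le2^{6c}$, and the same holds for $j$.

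3) Let $F$ be the face of $\Gamma_5$ defined by the following conditions, for all $i\in\{1,2\}$ and distinct $k,l\in\{3,4,5\}$:
\begin{gather*}
I(X_i;X_k,X_l)=0,\qquad H(X_1,X_2|X_i,X_k)=0,\qquad I(X_k;X_l|X_1,X_2)=0,\\
H(\X|X_i,X_k,X_l)=H(\X|X_3,X_4,X_5)=0 .
\end{gather*}
The first condition excludes $\bu_S$ when $S$ meets both $\{1,2\}$ and $\{3,4,5\}$. The third excludes $S\subseteq\{3,4,5\}$ with $|S|\ge2$. The last two exclude all remaining $S$. On $F$ we have $\h(1)=\h(2)$ and
\[
\h(ik)=\h(12k)=\frac{\h(12)+\h(N_5)}2,\qquad \h(k)=\h(1k)-\h(1),\qquad \h(kl)=\h(N_5)-\h(1).
\]
Every other set not contained in $\{1,2\}$ spans. So $\h$ is determined by the triple $(\h(1),\h(12),\h(N_5))$.

Let $Y_3,Y_4,Y_5$ be independent uniform bits, and let $(Q,Z_3,Z_4,Z_5)$ be independent of them. Here $Q$ is a bit with $\Pr(Q=1)=\varepsilon$. If $Q=0$, all $Z_k$ are zero. If $Q=1$, then $(Z_3,Z_4,Z_5)$ is uniform on the triples over $\mathbb Z_m$ with sum zero. Put
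\[
X_1=Y_3\oplus Y_4\oplus Y_5,\qquad X_2=X_1\oplus Q,\qquad X_k=(Q,Y_k,Z_k)\quad(k=3,4,5).
\]
This vector satisfies the defining conditions, and its triple is
\[
\bigl(1,\ 1+H(Q),\ 3+H(Q)+2\varepsilon\log m\bigr).
\]
These triples span $\mathbb R^3$, so $\dim F=3$.

Take $\varepsilon=1/(2\log m)$ and let $m\to\infty$. The triples tend to $(1,1,4)$, where $\h(3)=\h(4)=3/2$ and $\h(34)=3$. In a vector characterizing this limit, $X_3$ and $X_4$ would be independent. Also $\xi(3)=\xi(4)$ by Lemma~\ref{dens}. So $X_3$ would be uniform on $2^{3/2}$ values, which is impossible.
\end{proof}

\noindent\textbf{Remark} Adding loops carries the last example to every $n\ge5$. So the range given by statements 1 and 2 is exact.

\subsection{Discussion}

The ten faces of \cite{P2} fall into four rows of Table~\ref{tab}. The face $(U_{2,4},U^{123}_{1,3})$ has two access functions. The faces $(U_{2,4},U^{12}_{1,2})$ and $(U_{2,4},U^4_{1,1})$ fall under Theorem~\ref{half}. The face $(\hat U^4_{3,5},U_{2,4})$ falls under Theorem~\ref{seg}: the difference of its generators is the access function with minimal qualified sets $\{4\}$ and $\{1,2,3\}$. On each of the other six faces, $\h(N_4)=2\h(i)$ for some $i$. No access function satisfies this identity, which explains why all six regions are discrete.

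In general degree, our conditions still refer to the existence of arrays, and Theorem~\ref{none} proves finiteness without listing the points. A purely numerical answer is not to be expected, since it is undecidable whether a matroid is entropic \cite{KY}. We do not know whether the slope $\kappa$ in Theorem~\ref{cone} can lie strictly between $0$ and $\infty$; for faces spanned by matroids it cannot \cite{HC2}. We have not determined the least threshold $v_0(4)$ in Theorem~\ref{partial}. The other three design-existence problems of \cite{P2} are not settled here.

\begin{thebibliography}{99}
\bibitem{yeung} R. W. Yeung, \emph{Information Theory and Network Coding}. Springer, 2008.
\bibitem{CCB} Q. Chen, M. Cheng, and B. Bai, ``Matroidal entropy functions: Constructions, characterizations and representations,'' \emph{IEEE Trans. Inf. Theory}, 2024.
\bibitem{matus06} F. Mat\'u\v{s}, ``Piecewise linear conditional information inequality,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 1, pp. 236--238, 2006.
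\bibitem{CY} Q. Chen and R. W. Yeung, ``Characterizing the entropy function region via extreme rays,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2012.
\bibitem{P1} S. Liu and Q. Chen, ``Entropy functions on two-dimensional faces of polymatroidal region of degree four: Part I,'' companion paper to \cite{P2}.
\bibitem{P2} S. Liu, Q. Chen, and M. Cheng, ``Entropy functions on two-dimensional faces of polymatroidal region of degree four: Part II: Information theoretic constraints breed new combinatorial structures,'' arXiv:2510.26552, 2025.
\bibitem{P3} S. Liu and Q. Chen, ``Entropy functions on two-dimensional faces of polymatroidal region of degree four---Part III: A three-dimensional face characterization completes the proof,'' arXiv:2612.32849, 2026.
\bibitem{HC1} K. He and Q. Chen, ``Entropy functions on two-dimensional faces of polymatroid region spanned by a matroid and a rank-one matroid,'' arXiv:2602.03363, 2026.
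\bibitem{HC2} K. He and Q. Chen, ``Entropy functions on two-dimensional matroidal faces of the polymatroidal region,'' arXiv:2612.38333, 2026.
\bibitem{matus07} F. Mat\'u\v{s}, ``Two constructions on limits of entropy functions,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 1, pp. 320--330, 2007.
\bibitem{keevash} P. Keevash, ``The existence of designs II,'' arXiv:1802.05900, 2018.
\bibitem{KY} L. K\"uhne and G. Yashfe, ``On entropic and almost multilinear representability of matroids,'' arXiv:2206.03465, 2022.
\end{thebibliography}

\end{document}
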